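\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sy}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\bb}{\mathbf b}
\newcommand{\ho}{\widehat\omega}
\newcommand{\tr}{\operatorname{tr}}

\title{The H\"older exponent of fractional integrals of Siegel cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute at every point the H\"older exponent of the fractional integrals of a Siegel cusp form of arbitrary degree. It is a simple function of the uniform Diophantine exponent of the point. Classical cusp forms give pure fractals, but we find that every cusp form of degree greater than one gives a multifractal. We obtain the whole spectrum of singularities in closed form in degree two, and an arc of it in every degree. To this end we compute the Hausdorff dimension of the set of symmetric matrices with a given uniform exponent.
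\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a Fourier series of arithmetic origin usually changes from one point to another, and the change reflects the Diophantine nature of the point. Two standard notions describe this behavior.

\begin{definition}
Let $F:\R^n\longrightarrow\C$ be continuous. We write $F\in C^s(x_0)$ if there is a polynomial $P$ of degree at most $s$ such that
\[
F(x)-P(x-x_0)=O\big(|x-x_0|^s\big)\qquad\text{as }x\to x_0 .
\]
The supremum $\beta(x_0)$ of these $s$ is the \emph{pointwise H\"older exponent}. The \emph{spectrum of singularities} $d_F(\delta)$ is the Hausdorff dimension of $\{x:\beta(x)=\delta\}$, or $-\infty$ if this set is empty. One says that $F$ is a \emph{multifractal} when the image of $d_F$ is not discrete.
\end{definition}

The model is Riemann's example $\sum n^{-2}\sin(\pi n^2x)$, whose spectrum was found by Jaffard \cite{jaffard}. It belongs to the family of the fractional integrals $\sum a_nn^{-\alpha}e(nx)$ of modular forms $\sum a_ne(nz)$, where $e(x)=e^{2\pi ix}$ (see \cite{chamizo}, \cite{MiSc}). For a cusp form of weight $k$, Chamizo, Petrykiewicz and Ruiz-Cabello \cite{CPR} proved that the exponent is $\alpha-k/2$ at the irrationals and, under a restriction on $\alpha$, that it is $2\alpha-k$ at the rationals. Pastor \cite{pastor} removed the restriction and showed that the fractional integral of a modular form is a multifractal if and only if the form is not a cusp form. In these works multifractality comes from points that are very well approximated at \emph{some} scales. The same is true for the series with polynomial frequencies of \cite{ChUb}.

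\

Our purpose is to show that the absence of multifractality for cusp forms is special to one variable, and to find the law that replaces it. Let $\Sy_g$ be the space of real symmetric $g\times g$ matrices. For a Siegel cusp form $f(Z)=\sum_{T>0}a(T)e(\tr TZ)$ of degree $g$ and weight $k$ we consider
\begin{equation}\label{falpha}
f_\alpha(X)=\sum_{T>0}\frac{a(T)}{(\tr T)^\alpha}\,e(\tr TX),\qquad X\in\Sy_g .
\end{equation}
The trace of a positive matrix is comparable to its norm, so this is the usual isotropic fractional integration. It is the Fourier series of a continuous function as soon as $\alpha>gk/2$. Its regularity depends on how well $X$ is approximated at \emph{all} scales.

\begin{definition}
For $X\in\Sy_g$ let $\psi_X(Q)$ be the minimum of $|p-Xq|$ over $p,q\in\Z^g$ with $0<|q|\le Q$. The \emph{uniform exponent} of $X$ is
\[
\ho(X)=\sup\big\{\omega\;:\;\psi_X(Q)=O(Q^{-\omega})\text{ as }Q\to\infty\big\}.
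\]
\end{definition}

Dirichlet's theorem gives $1\le\ho(X)\le\infty$. We prove that for every $g$, every $\alpha>gk/2$ and every $X$
\begin{equation}\label{main}
\beta(X)=(2\alpha-gk)\,\frac{\ho(X)}{1+\ho(X)} .
\end{equation}
If $g=1$ then $\ho=1$ at the irrationals and $\ho=\infty$ at the rationals, so \eqref{main} contains both values quoted above. If $g\ge2$ all the intermediate exponents occur and $f_\alpha$ is always a multifractal. For $g=2$ we determine the spectrum completely. Apart from its two endpoints it is decreasing, unlike that of Riemann's example, and it consists of three algebraic arcs. For $g\ge3$ we determine it at the endpoints and on an interval next to the right one. The rest of the spectrum for $g\ge3$ remains open.

\

To pass from \eqref{main} to the spectrum one needs the dimension of the level sets of $\ho$. By Dani's correspondence \cite{dani} this is a question about divergent trajectories. Cheung \cite{cheung} computed the dimension of the singular vectors in the plane, and the level sets of $\ho$ for these vectors were treated by Bugeaud, Cheung and Chevallier \cite{BCC} and by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. The latter paper gives a variational principle in the space of all matrices (see also \cite{KKLM}). It does not apply to the symmetric ones, which form a null set, and we are not aware of an earlier computation for them. We borrow from \cite{cheung} and \cite{BCC} the idea of coding a point by a chain of rational points joined by rational lines, and the templates of \cite{DFSU} guided our choice of parameters. No result of these papers is needed in the proofs.

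Section~\ref{s:general} contains the dimension results, which do not involve modular forms. In Section~\ref{s:siegel} we prove \eqref{main} and deduce the spectra. Section~\ref{s:examples} is devoted to some examples.

\section{General results}\label{s:general}

Let $D_g(\omega)$ be the Hausdorff dimension of $\{X\in\Sy_g:\ho(X)=\omega\}$, and let $\varphi=(1+\sqrt5)/2$.

\begin{theorem}\label{th:two}
We have $D_2(1)=3$, $D_2(\infty)=1$ and
\begin{equation}\label{d2}
D_2(\omega)=
\begin{cases}
2-\dfrac{\omega-1}{2\big(\sqrt{\omega+1}-1\big)^2}&\text{if }1<\omega\le\varphi,\\[3mm]
2-\omega/2&\text{if }\varphi\le\omega\le2,\\[1mm]
2/\omega&\text{if }2\le\omega<\infty.
\end{cases}
\end{equation}
\end{theorem}

\begin{theorem}\label{th:all}
Let $g\ge2$. Then $\ho$ takes on $\Sy_g$ every value in $[1,\infty]$, and $D_g(1)=g(g+1)/2$, $D_g(\infty)=g(g-1)/2$. There is $\omega_0=\omega_0(g)$ such that
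\begin{equation}\label{dg}
D_g(\omega)=\frac{(g-1)(g-2)}2+\frac{2g-2}{\omega}\qquad\text{for }\omega_0<\omega<\infty .
\end{equation}
\end{theorem}

We first fix some notation. Vectors carry the Euclidean norm and matrices the operator norm. For $v=(q,p)\in\R^g\times\R^g$ and a given $X\in\Sy_g$ put $E(v)=|p-Xq|$. The symplectic form $\langle v,v'\rangle=q\cdot p'-q'\cdot p$ is preserved by the maps
\[
M_{X,y}(q,p)=\big(y^{1/2}q,\;y^{-1/2}(p-Xq)\big),\qquad y>0,
\]
and we have
\begin{gather}
|\langle v,v'\rangle|\le|q|E(v')+|q'|E(v),\label{pairing}\\
M_{X+yY,\,y\delta}=M_{Y,\delta}\,M_{X,y}.\label{cocycle}
\end{gather}

Suppose that $v_i=(q_i,p_i)$, $1\le i\le l$, span an isotropic subspace and that the $q_i$ are linearly independent. Then
\[
\A(v_1,\dots,v_l)=\{Y\in\Sy_g\;:\;Yq_i=p_i\text{ for all }i\}
\]
is an affine space of dimension $(g-l)(g-l+1)/2$, and
\begin{equation}\label{dist}
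\operatorname{dist}\big(X,\A(v_1,\dots,v_l)\big)\le3|\phi|,
\end{equation}
where $\phi$ is the linear map $q_i\mapsto p_i-Xq_i$ on the span of the $q_i$. Indeed, let $\Pi$ be the orthogonal projection onto this span. Isotropy means that $\Pi\phi\Pi$ is symmetric, and then $X+\phi\Pi+(\phi\Pi)^t-\Pi\phi\Pi$ belongs to the affine space.

We call $X$ \emph{degenerate} if it lies in $\A(v)$ for some $v=(q,p)\in\Z^{2g}$ with $q\ne0$. These matrices have $\ho=\infty$ and form a set of dimension $g(g-1)/2$. A nondegenerate $X$ has an infinite sequence of \emph{best approximations} $\bb_n=(q_n,p_n)\in\Z^{2g}$. Here $Q_n=|q_n|$ increases, $E_n=E(\bb_n)$ decreases, and $\psi_X=E_n$ on $[Q_n,Q_{n+1})$. The $\bb_n$ are primitive and no two are proportional. If $\ho(X)>\omega>1$, then for large $n$
\begin{equation}\label{best}
E_n\le Q_{n+1}^{-\omega}\qquad\text{and}\qquad\langle\bb_n,\bb_{n+1}\rangle=0,
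\end{equation}
where the second relation follows from the first and \eqref{pairing}.

\

Both theorems reduce to two statements, in which $d(\omega)$ denotes the right hand side of \eqref{d2} or of \eqref{dg}, in the corresponding range.

\smallskip
\begin{itemize}
\item[(U)] The nondegenerate $X$ with $\ho(X)>\omega$ form a set of dimension at most $d(\omega)$.
\item[(L)] The nondegenerate $X$ with $\ho(X)\ge\omega$ carry a probability measure $\mu$ that gives mass at most $r^{d(\omega)+o(1)}$ to every ball of radius $r\to0$.
\end{itemize}
\smallskip

Since $d$ is continuous, (U) gives $D_g(\omega)\le d(\omega)$. Since $d$ is strictly decreasing, (U) applied to $\omega+1/m$, $m\in\Z^+$, shows that $\ho=\omega$ holds $\mu$-almost everywhere. Hence $D_g(\omega)\ge d(\omega)$. Letting $\omega\to\infty$ in (U) we get the value of $D_g(\infty)$.

The value of $D_g(1)$ comes from the Borel--Cantelli lemma. In a bounded region, the $X$ such that $Xq$ is within $|q|^{-\omega}$ of $\Z^g$ have measure $O(|q|^{-g\omega})$, and this is summable for $\omega>1$. Finally, $\sqrt2$ is badly approximable, so for $X\in\Sy_2$ the matrix $\operatorname{diag}(X,\sqrt2 I_{g-2})$ has the same uniform exponent as $X$. Thus every value is taken for every $g\ge2$.

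\

For $g=2$ we need a covering lemma and the solution of an extremal problem. By a \emph{plane} we mean the intersection of $\Z^4$ with a rational isotropic subspace of dimension two. We write $\|v\|_{X,t}=|M_{X,e^{-2t}}v|$, and $\|L\|_{X,t}$ for the covolume of the image of a plane $L$ under the same map. The index $X$ is often omitted. By \eqref{cocycle}, these quantities change by a bounded factor when $X$ moves a distance $O(e^{-2t})$.

\begin{lemma}\label{cover}
Let $L$ be a plane, $X_0\in\Sy_2$, $t\ge s$ and $\eta>0$. The set
\[
\big\{X\;:\;|X-X_0|\le e^{-2s},\ \|L\|_{X,t}\le\eta\|L\|_{X_0,s}\big\}
\]
can be covered by $O\big(\eta^2e^{4(t-s)}\big)$ balls of radius $e^{-2t}$.
\end{lemma}

\begin{proof}
Write $X=X_0+e^{-2s}Y$ and $\delta=e^{-2(t-s)}$. Let the columns of $\binom AB$ be an orthonormal basis of the span of $M_{X_0,e^{-2s}}L$, and put $P(Y)=\det(B-YA)$. By isotropy $B-iA$ is unitary, so $|P(iI)|=1$.

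By \eqref{cocycle}, $\|L\|_{X,t}/\|L\|_{X_0,s}$ is the norm of the vector of $2\times2$ minors of the matrix with blocks $\delta^{1/2}A$ and $\delta^{-1/2}(B-YA)$. One of them is $P(Y)/\delta$. The partial derivatives of $P$ are linear combinations of the minors with one row in each block. Hence the $\delta$-neighborhood of the set of admissible $Y$ is contained in
\[
\Omega=\big\{|Y|\le2\;:\;|P(Y)|\le C\eta\delta,\ |\nabla P(Y)|\le C\eta\big\}
\]
for an absolute $C$. It is enough to show that $\Omega$ has measure $O(\eta^2\delta)$. We may assume that $\eta^2\delta$ is small, and then so is $\eta\delta$.

The part of $\Omega$ where $\xi\le|\nabla P|\le2\xi$ has diameter $O(\xi)$. This is trivial if $\xi\gg1$. If $\xi$ is small and that part is not empty, then $|P(iI)|=1$ forces $|\det A|\gg1$, because the quadratic part of $P$ is $\det A\det Y$. The claim follows since $\det Y$ is a nondegenerate quadratic form on $\Sy_2$.

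On a line parallel to the $i$-th axis, the set where $|P|\le C\eta\delta$ and $|\partial_iP|\gg\xi$ has length $O(\eta\delta/\xi)$. So the part under consideration has measure $O(\eta\delta\xi)$. We finish by summing over dyadic $\xi\ll\eta$.
\end{proof}

\begin{lemma}\label{extremal}
Let $\omega>1$, $c=(\omega-1)/2$, and let $d(\omega)$ be given by \eqref{d2}.

\textup{a)} The minimum on $[0,1)$ of
\[
G(z)=\frac{(\omega-1)(2-z)}{(1-z)\min(z+\omega,\;2z+2\omega-2)}
\]
is $2-d(\omega)$. In the three ranges of \eqref{d2} it is attained at $z_0=2-\sqrt{\omega+1}$, $z_0=2-\omega$ and $z_0=0$, respectively.

\textup{b)} Given positive sequences $w_j$ and $u_j$, put $S_j=w_1+\dots+w_j$ and
\begin{equation}\label{Kj}
K_j=cS_j+\max\big(u_j-w_j,\;2cw_{j+1},\;2u_j-w_j-w_{j+1}\big).
\end{equation}
Then $\limsup K_j/u_j\ge2-d(\omega)$.
\end{lemma}

\begin{proof}
Put $x=2-z\in(1,2]$ and $h_a(x)=a+1-x-a/x$. This function is concave, with maximum $(\sqrt a-1)^2$ at $\sqrt a$. The quotient $(\omega-1)/G$ equals $h_{\omega+2}(x)$ for $x\le\omega$ and $2h_{\omega+1}(x)$ for $x\ge\omega$. Now a) follows because $\sqrt{\omega+1}\ge\omega$ exactly when $\omega\le\varphi$, and $\sqrt{\omega+2}\ge\omega$ exactly when $\omega\le2$.

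For b), assume that $K_j\le\kappa u_j$ for large $j$, with $0<\kappa<2-d(\omega)$. This gives three inequalities, one for each term of the maximum. We eliminate $u_j$ by adding the second and the third with weights $2-\kappa$ and $\kappa$:
\begin{equation}\label{el1}
(\omega-1)(S_j+2w_{j+1})\le\kappa(w_j+\omega w_{j+1}).
\end{equation}
If $\omega\le2$ then $\kappa<1$, and the first and the second with weights $\kappa$ and $1-\kappa$ give
\begin{equation}\label{el2}
(\omega-1)(S_j+2w_{j+1})\le2\kappa\big(w_j+(\omega-1)w_{j+1}\big).
\end{equation}
Let $z_j=S_j/S_{j+1}$ and $z=\liminf z_j$. We have $w_{j+1}/S_{j+1}=1-z_j$ and $w_j/S_{j+1}=z_j(1-z_{j-1})$. Divide by $S_{j+1}$ and take a subsequence with $z_j\to z$. Then \eqref{el1} yields
\[
(\omega-1)(2-z)\le\kappa(1-z)(z+\omega),
\]
and \eqref{el2} yields the same inequality with $2z+2\omega-2$ in place of $z+\omega$. For $\omega\ge2$ the former implies the latter. In every case $z<1$ and $\kappa\ge G(z)$, against a).
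\end{proof}

\begin{proof}[Proof of \textup{(U)} in Theorem~\ref{th:two}]
We use three elementary facts.

(i) A lattice of rank two and covolume $\Delta$ has $O(1+R^2/\Delta)$ primitive vectors of norm at most $R$.

(ii) Let $v\in\Z^4$ be primitive and let $v^\perp$ be its symplectic complement in $\Z^4$. The planes $L\ni v$ correspond to the pairs of opposite primitive vectors of $v^\perp/\Z v$. In the quotient norm this lattice has covolume $1$, and the vector attached to $L$ has length $\|L\|_t/\|v\|_t$. In particular, two different planes through $v$ satisfy $\|L\|_t\|L'\|_t\ge\|v\|_t^2$.

(iii) For $t\ge s$ every vector satisfies $\|\cdot\|_t\ge e^{s-t}\|\cdot\|_s$. Passing to the quotient norm, $\|L\|_t/\|v\|_t\ge e^{s-t}\|L\|_s/\|v\|_s$ whenever $v\in L$.

\smallskip

Let $X$ be nondegenerate, in a fixed bounded set, with $\ho(X)>\omega$. Put $c=(\omega-1)/2$. If $n$ is large, $w=\lfloor\log Q_n\rfloor$ and $t=(1+c)w$, then \eqref{best} gives
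\[
\|\bb_n\|_t\asymp e^{-cw},\qquad\|\bb_{n-1}\|_t\ll e^{-cw}.
\]
Hence these two vectors lie in a plane with $\|L\|_t\ll e^{-2cw}$. This plane cannot be eventually constant, because for a fixed plane (iii) and $E(v)>0$ show that $\|L\|_t$ is bounded below as $t\to\infty$.

Let $v_1,v_2,\dots$ be the best approximations at which the plane changes, starting as late as we please. Let $w_j$, $t_j$ and $L_j$ be the quantities just attached to $v_j$. Then $L_{j+1}\neq L_j$, and $L_{j+1}$ contains $v_j$ and the best approximation that follows it. Using (ii),
\begin{equation}\label{state}
\|v_j\|_{t_j}\asymp e^{-cw_j},\qquad\|L_j\|_{t_j}\ll e^{-2cw_j},\qquad\|L_{j+1}\|_{t_j}\gg1 .
\end{equation}

Suppose that $v_j$ is prescribed and that $X$ lies in a given ball of radius $e^{-2t_j}$. Let $t\ge t_j$ and $\eta\ll1$. We claim that those $X$ with $\|L_{j+1}\|_t\le\eta$ are accounted for by
\begin{equation}\label{step}
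O\big(t\,\eta^2e^{2cw_j+4(t-t_j)}\big)
\end{equation}
pairs formed by a value of $L_{j+1}$ and a ball of radius $e^{-2t}$. Indeed, $\|L_{j+1}\|_{t_j}\asymp R$ for one of $O(t)$ dyadic values $1\ll R\ll e^{2t}$. By (i) and (ii) there are $O(R^2e^{2cw_j})$ such planes. By Lemma~\ref{cover} each of them requires $O(\eta^2R^{-2}e^{4(t-t_j)})$ balls.

Take $t=t_{j+1}$. If $\|L_{j+1}\|_t\asymp\eta$, then (i) and \eqref{state} leave $O(e^{-2cw_{j+1}}/\eta)$ choices for $v_{j+1}$. Summing over dyadic $\eta\ll e^{-2cw_{j+1}}$, each pair (ball, $v_j$) gives rise to
\[
O\big(w_{j+1}\,e^{4(t_{j+1}-t_j)-4cw_{j+1}+2cw_j}\big)
\]
pairs (ball, $v_{j+1}$). By induction, with $S_j=w_1+\dots+w_j$, the $X$ with given $w_1,\dots,w_j$ are accounted for by
\begin{equation}\label{total}
O_{w_1}\big(W_j\,e^{4t_j-2cw_j-2cS_j}\big),\qquad W_j=\prod_{i\le j}Cw_i,
\end{equation}
pairs formed by a value of $v_j$ and a ball of radius $e^{-2t_j}$. Here $C$ depends only on $\omega$.

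We now refine this cover at a better scale. For $v_j=(q,p)$ let
\[
u_j=\Big\lceil\frac12\log\frac{|q|}{E(v_j)}\Big\rceil\ge t_j .
\]
By \eqref{dist}, $X$ is within $O(e^{-2u_j})$ of the line $\A(v_j)$. So each pair counted in \eqref{total} needs only $O(e^{2(u_j-t_j)})$ balls of radius $e^{-2u_j}$. On the other hand,
\begin{equation}\label{peak}
\|L_{j+1}\|_{u_j}\ll\min\big(e^{w_j+w_{j+1}-2u_j},\;e^{-2cw_{j+1}}\big).
\end{equation}
The first bound comes from multiplying the norms of $v_j$ and of the next best approximation. It implies the second if $u_j\ge t_{j+1}$. If $u_j<t_{j+1}$, note that $\|v_j\|_t\asymp e^tE(v_j)$ for $t\ge u_j$. Then (iii) gives $\|L_{j+1}\|_{u_j}\ll\|L_{j+1}\|_{t_{j+1}}$, and we apply \eqref{state}.

We keep the better of two covers: the one along the line, and the one given by \eqref{step} and \eqref{peak} with $t=u_j$. It follows that the $X$ with given $w_1,\dots,w_{j+1}$ and $u_j$ are covered by
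\[
O_{w_1}\big(u_jW_j\,e^{4u_j-2K_j}\big)
\]
balls of radius $e^{-2u_j}$, with $K_j$ as in \eqref{Kj}.

Fix $0<\kappa<2-d(\omega)$ and $0<\varepsilon<1$. By Lemma~\ref{extremal}, each $X$ has $K_j\ge\kappa u_j$ for infinitely many $j$. For these $j$,
\[
K_j\ge(1-\varepsilon)\kappa u_j+\varepsilon c(w_1+\dots+w_{j+1}).
\]
For fixed $w_1$, the sum of the $s$-th powers of the radii of all the corresponding balls is therefore at most a constant times
\[
\sum_{u\ge1}u\,e^{2u(2-(1-\varepsilon)\kappa-s)}\ \sum_{j\ge1}\Big(\sum_{w\ge w_1}Cw\,e^{-2\varepsilon cw}\Big)^j .
\]
We may assume $w_1$ so large that the innermost sum is less than $1$. Then the expression is finite for $s>2-(1-\varepsilon)\kappa$. Taking the union over $w_1$ and letting $\varepsilon\to0$ and $\kappa\to2-d(\omega)$, we obtain (U).
\end{proof}

\begin{proof}[Proof of \textup{(L)} in Theorem~\ref{th:two}]
Let $z_0$ be as in Lemma~\ref{extremal} and let $N_0$ be large. Define $N_j=N_{j-1}^{1/z_0}$ if $\omega<2$ and $N_j=N_{j-1}^{\,j+\omega}$ if $\omega\ge2$. Put
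\begin{gather*}
H_j=\min\big(N_{j-1}N_j,\;N_{j-1}^2N_j^{\omega-1}\big),\\
\rho_j=\frac{N_j^{1-\omega}}{H_j},\qquad\sigma_j=N_j^{-1-\omega},\qquad\delta_j=\frac{N_j^2}{H_{j+1}^2}.
\end{gather*}
For $\omega<2$ the minimum is the second term, because $z_0\le2-\omega$. In all cases
\[
H_{j+1}\ge N_j^{1+\omega},\qquad H_{j+1}\ge4H_j,\qquad\rho_{j+1}\le\delta_j\le\sigma_j\le\rho_j/2 .
\]

We construct a random sequence of rational matrices $R_j\in\Sy_2$ and of vectors $q_j$ with $N_j\le|q_j|\le3N_j$. The lattice $\Lambda_j=\{q\in\Z^2:R_jq\in\Z^2\}$ will have index $h_j\in[H_j/2,H_j]$, and $q_{j-1}$, $q_j$ will be nonparallel primitive vectors of it. We start with $R_1=\operatorname{diag}(1/m,1/\lfloor H_1/m\rfloor)$ and $q_0=(m,0)$, where $m=\lceil N_0\rceil$.

The following remark is used twice. Let $x\ge1$ and let $J_b$ be closed intervals of length $\ell\ge2$. Then there are $\gg x\ell/\log2x$ coprime pairs $(a,b)$ with $x\le b\le2x$ and $a\in J_b$, as one sees by taking $b$ prime.

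\emph{Choice of $q_j$.} Complete $q_{j-1}$ to a basis of $\Lambda_j$ and apply the remark to the coordinates in this basis, with $x=N_j|q_{j-1}|/h_j\ge1$ and $\ell=N_j/|q_{j-1}|$. We get $\gg N_j^2/(H_j\log N_j)$ pairwise nonparallel primitive vectors whose components along and across $q_{j-1}$ lie in $[0,N_j]$ and $[N_j,2N_j]$. We choose $q_j$ uniformly among them. The angle between any two of their directions is $\gg H_j/N_j^2=\sigma_j/\rho_j$.

\emph{Choice of $R_{j+1}$.} Complete $v_j=(q_j,R_jq_j)$ with $v'=(q',R_jq')$ to a basis of the plane $\{(q,R_jq):q\in\Lambda_j\}$, in such a way that $\det(q_j,q')=h_j$. The symplectic form is unimodular on $v_j^\perp/\Z v_j$, so there is $v''=(q'',p'')\in v_j^\perp$ with $\langle v',v''\rangle=1$. For coprime $a$ and $b$, the vectors $v_j$ and $av'+bv''$ are a basis of a plane. Suppose that
\[
h=ah_j+b\det(q_j,q'')
\]
is positive. Then this plane spans the graph of a rational symmetric matrix $R$, whose lattice has index $h$ and contains $q_j$ as a primitive vector.

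Since $(R-R_j)q_j=0$, the bilinear form of $R-R_j$ is $\xi\det(q_j,\cdot)\det(q_j,\cdot)$ for some $\xi$. Its value at $q'$ and $aq'+bq''$ is $\langle v',av'+bv''\rangle=b$, hence $\xi=b/(h_jh)$.

We choose $R_{j+1}=R$ uniformly among the coprime pairs with $H_{j+1}/2\le h\le H_{j+1}$ and $x\le b\le2x$, where $x=H_{j+1}N_j^{-1-\omega}\ge1$. There are $\gg\rho_j/(\delta_j\log N_{j+1})$ choices, and all of them satisfy $|R_{j+1}-R_j|\asymp\rho_j$. Two values of $\xi$ differ by at least $H_{j+1}^{-2}$, so the choices are $\delta_j$-separated.

\smallskip

Let $X=\lim R_j$, so that $|X-R_j|\ll\rho_j$, and let $\mu$ be the distribution of $X$. We first check that $\ho(X)\ge\omega$. Let $N_{j-1}\le Q\le N_j$. If $Q^2\ge H_j$, Minkowski's theorem gives a nonzero $q\in\Lambda_j$ with components at most $Q$ along $q_j$ and at most $H_j/Q$ across it. Then $|q|\ll Q$ and, as $(R_{j+1}-R_j)q_j=0$,
\[
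|(X-R_j)q|\ll\rho_jH_j/Q+\rho_{j+1}Q\ll Q^{-\omega}.
\]
If $Q^2<H_j$, the same bound holds for $q=q_{j-1}$, because $\rho_jQ\le\rho_jH_j/Q$.

Next, $X$ is nondegenerate. Suppose that $Xq=p$ with $v=(q,p)$ integral and nonzero. As $E(v_j)\ll\rho_{j+1}N_j\to0$, \eqref{pairing} gives $\langle v,v_j\rangle=0$ for large $j$. The vectors $v_{j-1}$ and $v_j$ span the graph of $R_j$, which is its own symplectic complement. So $R_jq=p$ for all large $j$. Then $q$ is parallel to $q_j$ for all large $j$, which is absurd.

It remains to bound the mass of a ball. By the two separation properties, the probability that $R_{j+1}$ lies in a given ball of radius $O(r)$, conditioned on the choices that led to $R_j$, is
\[
\ll(\log N_{j+1})^2\,\frac{\max(r,\sigma_j)\max(r,\delta_j)}{\rho_j^2}.
\]
Let $\rho_{j+1}\le r\le\rho_j$. If $|X-X_0|\le r$, then $|R_{i+1}-X_0|\ll\max(r,\rho_{i+1})$ for every $i\le j$. Multiplying the conditional probabilities,
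\begin{equation}\label{mass}
\mu\big(B(X_0,r)\big)\le N_j^{o(1)}\,m_j\,\frac{\max(r,\sigma_j)\max(r,\delta_j)}{\rho_j^2},
\end{equation}
where
\[
m_j=\prod_{1\le i<j}\frac{\sigma_i\delta_i}{\rho_i^2}=\frac{H_1^2}{H_j^2}\prod_{1\le i<j}N_i^{\omega-1}.
\]
We have $\log H_j/\log N_j\to\theta=\min(1+z_0,\,2z_0+\omega-1)$, and consequently
\[
\frac{\log m_j}{\log\rho_j}\longrightarrow\frac{2\theta-(\omega-1)z_0/(1-z_0)}{\theta+\omega-1}=2-G(z_0)=d(\omega).
\]
Apart from the factor $N_j^{o(1)}$, the right hand side of \eqref{mass} equals $m_j$ at $r=\rho_j$ and $m_{j+1}$ at $r=\rho_{j+1}$. Its logarithm is a convex function of $\log r$. Hence it is at most $r^{d(\omega)+o(1)}$ in the whole range.
\end{proof}

\

In higher degree the best approximations can stay for a long time in larger isotropic subspaces. When $\omega$ is large, rough counts are enough to control this. In the next two proofs $g\ge3$ and
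\[
d_0=\frac{(g-1)(g-2)}2,\qquad C=4g+3,\qquad K=(2C^3)^{2g},\qquad\omega_0=2gK .
\]

\begin{proof}[Proof of \textup{(U)} in Theorem~\ref{th:all}]
Let $X$ be nondegenerate, in a fixed bounded set, with $\ho(X)>\omega>\omega_0$. We claim that infinitely many $n$ satisfy
\[
\text{(a)}\quad Q_{n+1}\ge Q_n^C\qquad\text{or}\qquad\text{(b)}\quad E_n\le Q_{n+1}^{-C\omega}.
\]
Otherwise $Q_n^{-C^2\omega}\le E_n\le Q_n^{-\omega}$ for large $n$. We can then find arbitrarily large indices $n_0<\dots<n_{2g}$ with $Q_{n_i}^{2C^2}\le Q_{n_{i+1}}\le Q_{n_i}^{2C^3}$, and they satisfy $E_{n_{i+1}}\le E_{n_i}^2$. By Cramer's rule, the $2g+1$ vectors $\bb_{n_i}$ obey a nontrivial integral relation with coefficients $O(Q_{n_0}^{2gK})$. If $n_i$ is the first index that appears in it, we deduce $E_{n_i}\ll Q_{n_0}^{2gK}E_{n_i}^2$. This contradicts $E_{n_i}\le Q_{n_0}^{-\omega}$.

For large $n$ the vectors $q_n$ and $q_{n+1}$ are independent. Indeed, if $q_{n+1}=\xi q_n$, then $p_{n+1}-\xi p_n$ is a nonzero rational vector with denominator at most $Q_n$ and norm at most $2E_nQ_{n+1}/Q_n$, against \eqref{best}. Thus $H=|q_n\wedge q_{n+1}|\ge1$. By \eqref{dist}, $X$ is within $O(E_nQ_{n+1}/H)$ of $\A(\bb_n,\bb_{n+1})$, which has dimension $d_0$.

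The $\rho$-neighborhood of a bounded piece of such a space is covered by $O(\rho^{-d_0})$ balls of radius $\rho$. So it suffices to prove that $\sum\rho^s<\infty$ for $(2g-2)/\omega<s\le1$, where the sum runs over the spaces arising from (a) and (b), with the corresponding distances $\rho$. Let $Q\asymp Q_n$ and $Q'\asymp Q_{n+1}$ be dyadic.

In case (b) there are $O(Q'^{4g})$ spaces and $\rho\ll Q'^{1-C\omega}$, so the sum converges.

In case (a) subtract from $\bb_{n+1}$ an integral multiple of $\bb_n$ to obtain $v=(q,p)$ with $|q|$ minimal. This does not change the affine space. Let $U\asymp|q|$ be dyadic. Then
\[
U\ll Q',\qquad|q\cdot q_n|\ll Q^2,\qquad U\ll Q+H/Q\ll QH,\qquad E(v)\ll E_nQ'/Q.
\]
Moreover $\langle\bb_n,v\rangle=0$, and $|\langle\bb_{n-1},v\rangle|\ll1+UQ^{-\omega}$ by \eqref{pairing}. As linear forms in $v$, these two products and $q\cdot q_n$ are independent, since only the last one is nonzero at $\bb_n$. There are $O(Q^{4g})$ choices for $\bb_{n-1}$ and $\bb_n$, so the number of spaces is
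\[
\ll Q^{4g+2}\,U^{2g-3}\big(1+UQ^{-\omega}\big),
\]
and $\rho\ll Q'^{1-\omega}Q/U$. Using $Q^C\ll Q'$ and $\omega\ge C$, their contribution is
\[
\ll Q^C\,Q'^{\,2g-3-\omega s}\big(1+Q'Q^{-\omega}\big)\ll Q'^{\,2g-2-\omega s}.
\]
This is summable over the dyadic values of $Q$, $U$ and $Q'$.
\end{proof}

\begin{proof}[Proof of \textup{(L)} in Theorem~\ref{th:all}]
Put $s=(2g-2)/\omega$ and note that $(2g+2)s<(g-1)/2$. We choose numbers $N_j$, each very large in terms of the previous ones, and set $\rho_j=N_j^{-\omega}\log N_j$. We construct random vectors $v_j=(q_j,p_j)\in\Z^{2g}$ and matrices $X_j$ with
\[
0<|q_j|\le N_j,\qquad X_j,\,X_{j+1}\in\A(v_j),\qquad|X_{j+1}-X_j|\le\rho_j .
\]
We start with $X_1=0$, $p_1=0$ and $q_1$ a coordinate vector. The limit $X$ satisfies $E(v_j)\le2N_j\rho_{j+1}=N_{j+1}^{-\omega+o(1)}$, and so $\ho(X)\ge\omega$.

Given $v_j$ and $X_j$, write $N=N_{j+1}$ and consider the rational subspace
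\[
V=\{v=(q,p)\;:\;q\cdot q_j=0,\ \langle v_j,v\rangle=0\},
\]
of dimension $2g-2$. For $Y\in\A(v_j)$, the map $v\mapsto(q,p-Yq)$ identifies $V$ with the pairs of vectors perpendicular to $q_j$, and its Jacobian does not depend on $Y$. Since $v_j$ ranges over a finite set and $X_j$ over a bounded one, the following counts hold for $N$ large. In them $c_j>0$ depends on $v_j$, and the implied constants only on $g$.
\begin{itemize}
\item If $Y\in\A(v_j)$, $|Y|\le1$ and $r\ge N^{-1/2}$, there are $\ll c_jN^{2g-2}r^{g-1}$ integral points in $V$ with $|q|\le N$ and $|p-Yq|\le2rN$.
\item There are $\asymp c_jN^{2g-2}\rho_j^{g-1}$ primitive points in $V$ with $N/2\le|q|\le N$ and $|p-X_jq|\le\rho_jN/12$.
\end{itemize}
From the latter we discard each $v$ such that $\langle v,v^*\rangle=0$ for some integral $v^*\notin\R v_j$ with $|v^*|\le j$ and $\langle v^*,v_j\rangle=0$. These points lie in finitely many hyperplanes of $V$, so their number is negligible. We call the remaining ones \emph{candidates}.

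For a candidate $v=(q,p)$, the set $\A(v_j,v)\cap B(X_j,\rho_j)$ is convex, has dimension $d_0$, and by \eqref{dist} contains a disc of radius $\rho_j/2$. We remove from it the $Y$ such that $|p'-Yq'|<N^{-2g}$ for some candidate $(q',p')\ne\pm v$.

If $q'$ is parallel to $q$, nothing is removed, since then $p'-Yq'$ is a nonzero rational vector with denominator at most $N$. Otherwise the component $q^\flat$ of $q'$ perpendicular to $q$ has norm at least $1/N$. Moving $Y$ in the direction $q^\flat(q^\flat)^t$, we see that the removed part lies in a slab of width $O(N^{1-2g})$. There are $O_j(N^{2g-2})$ candidates, so at least half of the set survives. We choose $v_{j+1}$ uniformly among the candidates, and $X_{j+1}$ uniformly in its surviving set.

The conditional probability that $X_{j+1}$ lies in a given ball of radius $r\le\rho_j$ is $\ll\theta\,(r/\rho_j)^{d_0}$, where $\theta$ is the proportion of candidates whose surviving set meets the ball. If $r\ge N^{-2g-2}$, the counts above give
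\[
\theta\ll\big(\max(r,N^{-1/2})/\rho_j\big)^{g-1}\ll(r/\rho_j)^s .
\]
If $\rho_{j+1}\le r<N^{-2g-2}$, only one pair of opposite candidates can occur. Then $\theta=O_j(N^{2-2g})$, which is at most $\rho_{j+1}^s$ for $N$ large. In both cases the probability is $\ll(r/\rho_j)^{d_0+s}$. Multiplying as in the proof of \eqref{mass}, the distribution of $X$ gives mass at most $e^{O(j)}r^{d_0+s}=r^{d_0+s+o(1)}$ to a ball of radius $r\in[\rho_{j+1},\rho_j]$.

Finally, suppose that $X\in\A(v^*)$ with $v^*$ integral. By \eqref{pairing}, $\langle v^*,v_j\rangle=0$ for all large $j$. The definition of the candidates then forces $v^*\in\R v_j$ for all large $j$. This is impossible because $q_{j+1}\cdot q_j=0$.
\end{proof}

\section{Fractional integrals of Siegel cusp forms}\label{s:siegel}

Let $\mathbb H_g=\{Z=X+iY: X,Y\in\Sy_g,\ Y>0\}$. Let $f\ne0$ be a holomorphic cusp form on $\mathbb H_g$ of weight $k>0$ for a congruence subgroup $\Gamma$ of $\mathrm{Sp}_{2g}(\Z)$. We allow a multiplier system, provided that some power of $f$ is a cusp form of integral weight in the ordinary sense. The Fourier expansion of $f$ runs over the positive definite matrices of a lattice, and
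\[
\Phi(Z)=(\det Y)^{k/2}|f(Z)|
\]
is $\Gamma$-invariant. We refer to \cite{klingen} for these facts and for reduction theory.

The function $\lambda$ defined by
\[
\lambda(Z)^2=\min_{(q,p)\in\Z^{2g}\setminus\{0\}}\big(q^tYq+(p-Xq)^tY^{-1}(p-Xq)\big)
\]
is bounded and invariant under $\mathrm{Sp}_{2g}(\Z)$. We abbreviate $\lambda(X+iyI)$ to $\lambda(X,y)$. This is the length of the shortest nonzero vector of $M_{X,y}\Z^{2g}$.

In Siegel's fundamental domain, $Y$ is comparable to its diagonal and $Y\gg I$. There $\lambda^{-2}\asymp\tr Y$, and the finitely many transforms of $f$ are $O(e^{-c\tr Y})$ by their Fourier expansions. Hence the sets $\{\lambda\ge c\}$ are compact modulo $\Gamma$, and $\Phi\ll\exp(-c\lambda^{-2})$ on $\mathbb H_g$. Here and below $c$ denotes various positive constants.

On the complex ball $|Z-X-iyI|\le y/2$ we have $\lambda(Z)\asymp\lambda(X,y)$. So Cauchy's inequalities give, for the partial derivatives of order $m\ge0$,
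\begin{equation}\label{decay}
\partial^mf(X+iyI)\ll_m y^{-gk/2-m}\exp\big(-c\,\lambda(X,y)^{-2}\big).
\end{equation}
The last factor is at most $e^{-cy}$, because $\lambda(X,y)^2\le1/y$.

We always assume that
\[
\beta_0=\alpha-gk/2>0 .
\]
Then \eqref{decay} and termwise integration show that the series \eqref{falpha}, evaluated at $X+i\varepsilon I$, tends uniformly as $\varepsilon\to0^+$ to the continuous periodic function
\begin{equation}\label{integral}
f_\alpha(X)=\frac{(2\pi)^\alpha}{\Gamma(\alpha)}\int_0^\infty f(X+iyI)\,y^{\alpha-1}\,dy .
\end{equation}

\begin{theorem}\label{th:exponent}
For every $g\ge1$, every $\alpha>gk/2$ and every $X_0\in\Sy_g$, the pointwise H\"older exponent of $f_\alpha$ is
\[
\beta(X_0)=2\beta_0\,\frac{\ho(X_0)}{1+\ho(X_0)},
\]
where the fraction is $1$ if $\ho(X_0)=\infty$.
\end{theorem}

Together with Theorems~\ref{th:two} and~\ref{th:all}, this gives the spectrum.

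\begin{corollary}\label{cr:spectrum}
The function $f_\alpha$ is a multifractal if and only if $g\ge2$. In that case its H\"older exponents fill the interval $[\beta_0,2\beta_0]$, and
\[
d_{f_\alpha}(\delta)=D_g\Big(\frac{\delta}{2\beta_0-\delta}\Big)\qquad\text{for }\beta_0\le\delta\le2\beta_0 .
\]
In particular, for $g=2$,
\[
d_{f_\alpha}(u\beta_0)=
\begin{cases}
3&\text{if }u=1,\\[1mm]
2-\dfrac{u-1}{\big(\sqrt2-\sqrt{2-u}\,\big)^2}&\text{if }1<u\le\sqrt5-1,\\[4mm]
2-\dfrac{u}{4-2u}&\text{if }\sqrt5-1\le u\le4/3,\\[3mm]
4/u-2&\text{if }4/3\le u<2,\\[1mm]
1&\text{if }u=2,\\[1mm]
-\infty&\text{otherwise.}
\end{cases}
\]
\end{corollary}

The upper bound for $\beta(X_0)$ rests on the next lemma. It says how far one has to descend from a point deep in a cusp to find a value of $f$ of the maximal order of magnitude. Its proof is postponed to the end of the section.

\begin{lemma}\label{return}
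Let $X_0\in\Sy_g$, $\rho>0$ and $y=\rho\,\lambda(X_0,\rho)^2$. Then there is $X\in\Sy_g$ with
\[
|X-X_0|\ll\rho\qquad\text{and}\qquad|f(X+iyI)|\gg y^{-gk/2},
\]
where the constants depend only on $f$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:exponent}]
Let $\tau_0$ be the supremum of the $\tau$ such that
\begin{equation}\label{tau}
\lambda(X_0,\rho)^2\ll\rho^\tau\qquad\text{for all }\rho>0 .
\end{equation}
For $\rho=Q^{-1-\omega}$, the conditions $|q|\ll Q$ and $|p-X_0q|\ll Q^{-\omega}$ are equivalent to $|M_{X_0,\rho}(q,p)|^2\ll\rho^{(\omega-1)/(\omega+1)}$. Therefore $1+\tau_0=2\ho/(1+\ho)$, and we have to prove that $\beta(X_0)=\beta_0(1+\tau_0)$. We write $\delta=|X-X_0|$ and $F_y(X)=f(X+iyI)$.

\emph{Lower bound.} Let $0<s<\beta_0$ and let $P_y$ be the Taylor polynomial of $F_y$ at $X_0$ of degree $\lfloor s\rfloor$. By \eqref{decay}, using Taylor's formula for $\delta\le y$ and bounding each term for $\delta>y$,
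\[
F_y(X)-P_y(X)\ll y^{-gk/2}(\delta/y)^se^{-cy}.
\]
Substituting in \eqref{integral} we get $f_\alpha\in C^s(X_0)$. This settles the case $\tau_0=0$.

Assume now \eqref{tau} with $0<\tau\le1$. Take $\rho=y+\delta$ and apply \eqref{cocycle} to a shortest vector of $M_{X_0,\rho}\Z^{2g}$. It gives
\[
\lambda(X,y)^2\ll\frac\rho y\,\lambda(X_0,\rho)^2\ll\frac{(y+\delta)^{1+\tau}}{y}.
\]
So the exponential factor in \eqref{decay} is at most $\exp(-cy-cy^{-\tau})$ if $\delta\le y$, and at most $\exp(-cy\delta^{-1-\tau})$ if $\delta>y$.

Fix an integer $m>2\beta_0$ and let $P_y$ be now the Taylor polynomial of degree $m-1$. Its coefficients decay faster than any power of $y$ at $0$ and at $\infty$. Hence $\int_0^\infty P_y\,y^{\alpha-1}dy$ is a polynomial, and the range $y<\delta$ contributes $O(\delta^m)$ to its value at $X$. By Taylor's formula,
\[
\int_\delta^\infty|F_y(X)-P_y(X)|\,y^{\alpha-1}\,dy\ll\delta^m .
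\]
Finally,
\[
\int_0^\delta|F_y(X)|\,y^{\alpha-1}\,dy\ll\int_0^\infty y^{\beta_0-1}\exp\big(-cy\delta^{-1-\tau}\big)\,dy\ll\delta^{\beta_0(1+\tau)}.
\]
After dropping the terms of high degree from the polynomial, we conclude that $f_\alpha\in C^{\beta_0(1+\tau)}(X_0)$.

\emph{Upper bound.} Suppose that $f_\alpha\in C^s(X_0)$. As $f_\alpha$ is bounded, the estimate $f_\alpha(X)-P(X-X_0)\ll\delta^s$ holds for all $X$. We use the analytic wavelet of \cite{CPR}, with a larger exponent, along the lines $X+uI$. Fix a positive integer $m>s$ and let
\[
f^{[m]}(Z)=\sum a(T)(\tr T)^me(\tr TZ).
\]
For $\nu>0$, the integral of $e(\nu u)(y+iu)^{-\alpha-m-1}$ over $\R$ is a nonzero constant times $\nu^{\alpha+m}e^{-2\pi\nu y}$. The same kernel annihilates the polynomials of degree at most $s$. Hence
\begin{align*}
f^{[m]}(X+iyI)&=C_{\alpha,m}\int_{-\infty}^\infty\frac{f_\alpha(X+uI)-P(X+uI-X_0)}{(y+iu)^{\alpha+m+1}}\,du\\
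&\ll y^{-\alpha-m}(y+\delta)^s .
\end{align*}
Up to a constant, the left hand side is the $m$-th derivative of $F_y(X)$ with respect to $y$. Integrating $m$ times, and using \eqref{decay} for heights greater than~$1$, we get for $y\le1$
\[
F_y(X)\ll1+\int_y^1u^{-\alpha-1}(u+\delta)^s\,du\ll\log\frac2y+y^{-\alpha}(y+\delta)^s .
\]
Take $X$ and $y$ from Lemma~\ref{return}, with $\rho$ small. Then $y+\delta\ll\rho$, and the logarithm is negligible compared with $y^{-gk/2}$. We obtain $y^{\beta_0}\ll\rho^s$, which is \eqref{tau} with $\tau=s/\beta_0-1$. Thus $s\le\beta_0(1+\tau_0)$.
\end{proof}

\

For Lemma~\ref{return} we use the following case of the nondivergence theorem of Kleinbock and Margulis \cite[Theorem~5.2 and Proposition~3.2]{KM}. Let $h:\R^d\longrightarrow\mathrm{SL}_n(\R)$ have entries that are polynomials of degree at most one. Assume that for every primitive subgroup $W\subset\Z^n$, the covolume of $h(Y)W$ is at least $c$ at some point $Y$ of the unit ball. Then there is $Y$ in the unit ball such that every nonzero vector of $h(Y)\Z^n$ has length at least $c'$, where $c'>0$ depends only on $c$, $d$ and $n$.

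\begin{proof}[Proof of Lemma~\ref{return}]
Put $\lambda_0=\lambda(X_0,\rho)$ and
\[
h(Y)=M_{X_0+\rho Y,\,y}=M_{Y,\lambda_0^2}\,M_{X_0,\rho}.
\]
We check the hypothesis above with a constant depending only on $g$.

Let $W$ be isotropic of rank $l$. By Minkowski's theorem, $M_{X_0,\rho}W$ has covolume $\gg\lambda_0^l$. Let the columns of $\binom AB$ be an orthonormal basis of its span. The map $M_{Y,\lambda_0^2}$ multiplies the covolume by at least $\lambda_0^{-l}$ times the norm of the vector of $l\times l$ minors of $B-YA$. This vector is a polynomial in $Y$ of degree at most $g$. It has norm $1$ at $Y=iI$, because by isotropy the columns of $B-iA$ are orthonormal. So its norm is $\gg1$ somewhere in the real unit ball, as required.

For a general $W$, let $W_0$ be the radical of the symplectic form on $W$. On $W/W_0$ the form is integral and nondegenerate, and it is bounded by the product of the quotient norms. Hence this quotient has covolume at least $1$. The covolume of $h(Y)W$ is then at least that of $h(Y)W_0$, and $W_0$ is isotropic.

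We conclude that $\lambda(X_1,y)\ge c'$ for some $X_1$ with $|X_1-X_0|\le\rho$. Consider now the function
\[
\gamma\longmapsto\max_{Y\in\Sy_g,\ |Y|\le1}\Phi\big(\gamma(Y+iI)\big)
\]
on $\Gamma\backslash\mathrm{Sp}_{2g}(\R)$. It is continuous. It is also positive, since a nonzero holomorphic function cannot vanish on an open piece of $\Sy_g+iI$. So it is bounded below on the compact set where $\lambda(\gamma(iI))\ge c'$. Choosing $\gamma(Z)=X_1+yZ$, we find $X$ with $|X-X_1|\le y\ll\rho$ and $\Phi(X+iyI)\gg1$.
\end{proof}

\section{Examples}\label{s:examples}

The first cusp form of degree two for the full modular group is Igusa's form $\chi_{10}$, of weight $10$ (see \cite{klingen}). For $\alpha=11$ we have $\beta_0=1$, and the table in Corollary~\ref{cr:spectrum} is the spectrum of $f_{11}$ as it stands. Almost every point has exponent $1$. The exponents $5/4$, $4/3$ and $8/5$ are taken on sets of dimension $7/6$, $1$ and $1/2$, respectively. As the exponent approaches $2$ the dimension tends to $0$. At $2$ it jumps back to $1$ because of the lines $\A(v)$, which play the role of the rational numbers.

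\

It is easy to write down points with intermediate exponents. For an integer $b\ge2$ let $N_n=2^{b^n}$ and
\[
X_b=\operatorname{diag}\Big(\sum_{n\ge0\text{ even}}N_n^{-1},\ \sum_{n\ge1\text{ odd}}N_n^{-1}\Big).
\]
Truncating the two series alternately, we get $\psi_{X_b}(Q)\ll N_n/N_{n+2}$ for $N_n\le Q<N_{n+1}$. For $Q=N_{n+1}/2$ this is the true order, as one sees by comparing with the same truncations. Hence $\ho(X_b)=b-1/b$, and for every cusp form of degree two
\[
\beta(X_b)=(2\alpha-2k)\,\frac{b^2-1}{b^2+b-1}.
\]

\

The results also give the size of the set of points of differentiability. Assume $1/2<\beta_0<1$. For $g=1$ this set is $\mathbb Q$. In general it contains $\{\beta>1\}$ and is contained in $\{\beta\ge1\}$. For $g=2$, Theorem~\ref{th:two} and (U) show that its dimension is
\[
\max\Big(1,\;D_2\Big(\frac1{2\beta_0-1}\Big)\Big).
\]
For instance, the fractional integral of $\chi_{10}$ of order $\alpha=54/5$ is differentiable on a set of dimension exactly $7/6$.

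\

Our last example is the Schottky form, a cusp form of degree $4$ and weight~$8$. For $\alpha=17$ it gives a function of ten variables whose exponents fill $[1,2]$. Its spectrum takes the values $10$ and $6$ at the endpoints, and
\[
d_{f_{17}}(\delta)=\frac{12}\delta-3
\]
for all $\delta<2$ close enough to $2$.

\end{document}
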